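\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Lp}{\mathcal L_+}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Stability and the threshold of strong instability
for standing waves of a quadratic Klein-Gordon system
without mass resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study ground state standing waves of a quadratic Klein-Gordon system
in two and three dimensions.
We determine exactly the masses for which all of them are stable
in the high frequency range left open by Ohta.
Near mass resonance, we prove that strong instability holds
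up to and including the frequency where stability begins.
We also find a second band of instability, which contains
standing waves that are unstable but not strongly unstable.
\end{abstract}

\section{Introduction}

The subject of this paper is the Klein-Gordon system
\begin{equation} \label{nlkg}
\begin{cases}
\p_t^2 u_1-\Delta u_1+m_1^2 u_1=2 \overline u_1 u_2, \\
\p_t^2 u_2-\Delta u_2+m_2^2 u_2=u_1^2
\end{cases}
\end{equation}
for $\vec u=(u_1,u_2):\R\times\R^N\to\mathbb C^2$,
with masses $m_1,m_2>0$.
Unless otherwise stated, $N\in\{2,3\}$.

Let $X=H^1(\R^N)^2\times L^2(\R^N)^2$, let $(\cdot,\cdot)_{L^2}$ be the real
inner product of $L^2$, and put $\Gamma\vec u=(u_1,2u_2)$.
The energy and the charge of $U=(\vec u,\vec v)\in X$ are
\begin{align*}
&E(U)=\frac12\sum_{j=1}^2
\left(\|v_j\|_{L^2}^2+\|\nabla u_j\|_{L^2}^2+m_j^2\|u_j\|_{L^2}^2\right)-G(\vec u), \\
&Q(U)=(\vec v,i\Gamma\vec u)_{L^2},
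\qquad\text{where}\quad G(\vec u)=\re\int_{\R^N}u_1^2\,\overline{u_2}\,dx.
\end{align*}
Both are invariant under $T(s)U=(e^{is\Gamma}\vec u,e^{is\Gamma}\vec v)$.
We rely on the following local theory (see \cite{GV,miyazaki}).

\begin{proposition} \label{lwp}
Each $U_0\in X$ is the initial value of a unique maximal solution
$U=(\vec u,\p_t\vec u)\in C([0,T_{\max}),X)$ of \eqref{nlkg}.
The quantities $E(U(t))$ and $Q(U(t))$ do not depend on $t$.
If $T_{\max}<\infty$, then $\|U(t)\|_X\to\infty$ as $t\to T_{\max}$.
\end{proposition}

Put $m_*=\min\{m_1,m_2/2\}$. Frequencies are always taken in the interval
$|\omega|<m_*$, so that
\begin{equation} \label{ab}
a=m_1^2-\omega^2>0,\quad b=m_2^2-4\omega^2>0.
\end{equation}
The function $(e^{i\omega t}\phi_1,e^{2i\omega t}\phi_2)$ solves \eqref{nlkg}
if and only if
\begin{equation} \label{SP}
-\Delta\phi_1+a\phi_1=2\overline\phi_1\phi_2,\qquad
-\Delta\phi_2+b\phi_2=\phi_1^2.
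\end{equation}
Up to phase and translation, \eqref{SP} has exactly one ground state
(see Section \ref{sect:CGS}).
We denote the positive radial one by $\vec\phi_\omega$, and identify the
standing wave with its initial value
$\Phi_\omega=(\vec\phi_\omega,i\omega\Gamma\vec\phi_\omega)$.

\begin{definition}
The standing wave $\Phi_\omega$ is \textit{stable} if, given $\varepsilon>0$,
all solutions starting sufficiently close to $\Phi_\omega$ in $X$ are global and satisfy
\[
\sup_{t\ge0}\ \inf_{s\in\R,\,y\in\R^N}
\|U(t)-T(s)\Phi_\omega(\cdot-y)\|_X<\varepsilon.
\]
Otherwise it is \textit{unstable}.
It is \textit{strongly unstable} if each neighborhood of $\Phi_\omega$ in $X$
contains an initial value with $T_{\max}<\infty$.
\end{definition}

For the single Klein-Gordon equation with an $L^2$-subcritical power and $N\ge2$,
one critical frequency decides everything.
Ground states are stable above it (Shatah \cite{shatah}),
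and strongly unstable at and below it (Ohta and Todorova \cite{OT}).
The same picture holds for \eqref{nlkg} under the mass resonance condition
$m_2=2m_1$, with critical frequency $m_1/\sqrt{5-N}$;
see Miyazaki \cite{miyazaki} and the introduction of \cite{ohta}.
For $N\in\{4,5\}$, all ground states are strongly unstable \cite{miyazaki};
see \cite{DDGW} for a related supercritical system.

Without mass resonance, the ratio $b/a$ varies with $\omega$, and
the profiles $\vec\phi_\omega$ are no longer related by scaling.
Ohta \cite[Theorem 1]{ohta} showed, for all masses, that $\Phi_\omega$ is
strongly unstable if
\begin{equation} \label{SC}
(5-N)\omega^2\le\min\{m_1^2,\,m_2^2/4\}.
\end{equation}
In \cite[Remark 3]{ohta} he asked whether his conditions are optimal,
and he posed the problem of stability in the range
\begin{equation} \label{range}
(5-N)\omega^2>\max\{m_1^2,\,m_2^2/4\}.
\end{equation}

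Our first two results concern arbitrary masses. We set
\[
\xi_1=\frac{(4-N)\omega^2}{m_1^2-\omega^2},\qquad
\xi_2=\frac{(4-N)\omega^2}{m_2^2/4-\omega^2},
\]
so that \eqref{range} means $\xi_1>1$ and $\xi_2>1$.

\begin{theorem} \label{thm1}
Assume \eqref{range}. Then $\Phi_\omega$ is stable in each of the following cases.
\begin{itemize}
\item[$(\mathrm{i})$] $N=2$ and $m_2\ge2m_1$.
\item[$(\mathrm{ii})$] $N\in\{2,3\}$ and
$\sqrt{\xi_1(\xi_1-1)}+\sqrt{\xi_2(\xi_2-1)}
\ge\sqrt{\frac{6-N}{4-N}}\;|\xi_1-\xi_2|$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm2}
There is an absolute constant $c_0\in(0,1/8)$ such that $\Phi_\omega$ is unstable
if $b\le c_0a$, and also if $N=3$ and $a\le c_0b$.
\end{theorem}

As $|\omega|\to m_*$, the ratio $b/a$ tends to $0$ if $m_2<2m_1$,
and to $\infty$ if $m_2>2m_1$. We therefore obtain the following dichotomy.
\textit{Suppose that the range \eqref{range} is not empty.
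Then all ground state standing waves in this range are stable if and only if
$m_2\ge2m_1$ when $N=2$, and if and only if $m_2=2m_1$ when $N=3$.}

Our third result gives the exact threshold of strong instability near resonance.

\begin{theorem} \label{thm3}
There is $\delta>0$ with the following property.
If $|m_2/m_1-2|<\delta$, then there exists $\omega_c\in(0,m_*)$ such that:
\begin{itemize}
\item[$(\mathrm{i})$] $\Phi_\omega$ is strongly unstable for $|\omega|\le\omega_c$.
\item[$(\mathrm{ii})$] $\Phi_\omega$ is stable for
$\omega_c^2<\omega^2<m_*^2-\frac12|m_1^2-m_2^2/4|$.
If $N=2$ and $m_2\ge2m_1$, it is stable for all $\omega_c<|\omega|<m_*$.
\item[$(\mathrm{iii})$] If $m_2<2m_1$, or if $N=3$ and $m_2>2m_1$,
there is a nonempty open interval of frequencies for which $\Phi_\omega$ is unstable,
while all solutions starting in a neighborhood of $\Phi_\omega$ are global
and bounded in $X$.
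\end{itemize}
\end{theorem}

\begin{remark}
For $N=2$ and $2\le m_2/m_1<2+\delta$, Theorem \ref{thm3} classifies all frequencies.
In the other non-resonant cases, part (iii) shows that instability and strong
instability, which are equivalent at mass resonance, cease to be equivalent
under an arbitrarily small change of $m_2$.
\end{remark}

\begin{remark}
Formula \eqref{d2} below gives, with a constant $\sigma_0=\sigma_0(N)\in(0,1)$,
\[
(5-N)\omega_c^2=(1-\sigma_0)m_1^2+\sigma_0m_2^2/4+O\bigl((m_2-2m_1)^2\bigr).
\]
Thus the threshold lies in the gap between \eqref{SC} and \eqref{range}.
\end{remark}

\begin{remark}
The classification is not complete for all masses.
We do not know whether Theorem \ref{thm3} (i) extends far from resonance,
whether the stable frequencies $\omega>0$ always form an interval,
or whether part of the band in Theorem \ref{thm2} is strongly unstable
near resonance.
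\end{remark}

The proofs rest on two key propositions.
Proposition \ref{key1} says that the logarithm of the least action of \eqref{SP}
is strictly convex in $\log b$ for fixed $a$.
Test functions give only upper bounds for second derivatives of the least action.
The lower bound, which is what stability requires, comes from an order structure
of the linearized system.
The same argument yields uniqueness and nondegeneracy of the ground state.
We claim no novelty for these two facts: see Lopes \cite{lopes} for $N=1$
and the recent preprint of Chen and Wang \cite{CW}.
Instabilities related to Theorem \ref{thm2} were found by
Pelinovsky, Buryak and Kivshar \cite{PBK} for optical solitons,
and by Kikuchi and Ohta \cite{KO} for the Klein-Gordon-Schr\"odinger system.

Proposition \ref{key2} is a virial inequality valid up to $\omega_c$.
We correct the virial functional of \cite{miyazaki,ohta,OT} by a gauge invariant
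polynomial, modeled on the local Lyapunov functionals of \cite{GSS,SS}.
Such functionals are known to give instability at degenerate frequencies
(see \cite{CP,wu}).
Here the corrected functional remains monotone after the solution has left
the neighborhood of $\Phi_\omega$, and this leads to blowup.

Section \ref{sect:virial} contains the virial estimates, and
Section \ref{sect:CGS} the properties of ground states.
Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sect4},
and Theorem \ref{thm3} in Section \ref{sect5}.
The proofs of the key propositions are postponed to
Sections \ref{sect6} and \ref{sect7}.

\section{Virial identity} \label{sect:virial}

We put $\alpha=4-N$ and $\gamma=1+\alpha/2$. Following \cite{ohta}, we write
\begin{align*}
&K(\vec v)=\frac12\|\vec v\|_{L^2}^2,\quad
M(\vec u)=\frac12\sum_{j=1}^2m_j^2\|u_j\|_{L^2}^2,\quad
L(\vec u)=G(\vec u)-\frac12\|\nabla\vec u\|_{L^2}^2,\\
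&H(U)=-\alpha K(\vec v)+\alpha M(\vec u)-(\alpha+2)L(\vec u).
\end{align*}
Since $E=K+M-L$, we have $H=(\alpha+2)E-2(\alpha+1)K-2M$.
Completing the square gives, with $\kappa_j=m_j^2-(5-N)j^2\omega^2$,
\begin{align}
H(U)={}&(\alpha+2)E(U)-2(\alpha+1)\omega Q(U) \label{Hid}\\
&-(\alpha+1)\|\vec v-i\omega\Gamma\vec u\|_{L^2}^2
-\sum_{j=1}^2\kappa_j\|u_j\|_{L^2}^2. \nonumber
\end{align}

The localized virial estimate is due to Miyazaki \cite[Lemma 2.2]{miyazaki};
we use it in the form of \cite[Proposition 2]{ohta}.

\begin{proposition} \label{virial}
For each $\rho>0$ there is a bounded quadratic form $I_\rho$ on $X$ such that
every radial solution of \eqref{nlkg} satisfies
\[
-\frac{d}{dt}I_\rho(U(t))\le H(U(t))+C\rho^{-1}\|\vec u(t)\|_{H^1}^2
+C\rho^{-(N-1)/2}\|\vec u(t)\|_{H^1}^3
\]
when $\rho\ge1$, where $C$ depends only on $N$.
\end{proposition}

We also need the bound of Cazenave \cite{cazenave} with a uniform constant.

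\begin{lemma} \label{bound}
Let $m_1=1$, $1\le m_2\le3$ and $A_0>0$. There is $C_0=C_0(A_0)$ such that every
global solution with $\|U(0)\|_X\le A_0$ satisfies $\|U(t)\|_X\le C_0$ for $t\ge2$.
\end{lemma}

\begin{proof}
The function $y(t)=\|\vec u(t)\|_{L^2}^2$ satisfies
\begin{equation} \label{levine}
y''=5\|\p_t\vec u\|_{L^2}^2+\|\nabla\vec u\|_{L^2}^2+2M(\vec u)-6E.
\end{equation}
If $y>6E$ and $y'>0$ at some time, both inequalities persist, and
$yy''\ge\frac54(y')^2$. Then $y^{-1/4}$ is positive, concave and strictly decreasing
on a half-line, which is impossible. Hence $y\le\max\{y(0),6E\}$.
Integrating \eqref{levine} against a cutoff function in time, we get
$\int_{t-1}^t\|U(s)\|_X^2\,ds\le C(A_0)$ for $t\ge2$.

The quantity $e(t)=E+G(\vec u(t))$ is comparable to $\|U(t)\|_X^2$, and
\[
|e'|\le C\|\vec u\|_{L^4}^2\|\p_t\vec u\|_{L^2}\le C\|U\|_X\,e.
\]
We conclude by Gronwall's inequality, starting from the time in $[t-1,t]$
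where $e$ is smallest.
\end{proof}

\section{Characterizations of ground states} \label{sect:CGS}

For the moment, $a,b>0$ are independent parameters. Let
\[
A(u_1)=\|\nabla u_1\|_{L^2}^2+a\|u_1\|_{L^2}^2,\quad
B(u_2)=\|\nabla u_2\|_{L^2}^2+b\|u_2\|_{L^2}^2,
\]
and $J=(A+B)/2-G$.
A ground state is a nontrivial $H^1$ solution of \eqref{SP} with the least
value $D(a,b)$ of $J$.
Ground states exist, and they are exactly the minimizers of $J$ on the Nehari manifold
$\{\vec u\ne0:A+B=3G\}$ (see \cite{BL2,HOT,ohta}).
Optimizing the amplitudes of the two components, we find
\begin{equation} \label{Dinf}
D(a,b)=\inf_{G(\vec u)>0}\frac{A(u_1)^2B(u_2)}{8\,G(\vec u)^2}.
\end{equation}
Every $H^1$ solution of \eqref{SP} is real analytic, decays exponentially with its
derivatives, and satisfies
\begin{equation} \label{ABG}
A=2G,\quad B=G,\quad J=G/2.
\end{equation}
By \cite{BS}, positive solutions are radial about some point, and both components
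have negative radial derivative.
Replacing $u_j$ by $|u_j|$ in \eqref{Dinf} and using the maximum principle,
one sees that each ground state is $e^{is\Gamma}\vec\phi(\cdot-y)$ with $\vec\phi$
positive and radial.

For a positive solution $\vec\phi$, the restriction of $J''(\vec\phi)$ to real functions is
\[
\Lp=\begin{pmatrix}-\Delta+a-2\phi_2&-2\phi_1\\-2\phi_1&-\Delta+b\end{pmatrix}.
\]
The scaling $\vec u^\lambda(x)=\lambda^2\vec u(\lambda x)$ multiplies $(a,b)$
by $\lambda^2$. Thus $D$ is homogeneous of degree $\gamma$, and
\begin{equation} \label{scal}
\Lp(x\cdot\nabla\vec\phi+2\vec\phi)=-2(a\phi_1,b\phi_2)=-2L'(\vec\phi).
\end{equation}
Here is the first key proposition.

\begin{proposition} \label{key1}
$(\mathrm{i})$ The positive radial ground state $\vec\phi$ is unique, and it depends
smoothly on $(a,b)$ in $H^1$. On radial functions, $\Lp$ has Morse index one
and trivial kernel.

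$(\mathrm{ii})$ Regard the scale invariant quantity
\[
\theta=\frac{b\,\p_bD}{D}
=\frac{b\|\phi_2\|_{L^2}^2}{\|\nabla\phi_2\|_{L^2}^2+b\|\phi_2\|_{L^2}^2}\in(0,1)
\]
as a function of $t=\log(b/a)$. Then $\theta'(t)>0$ for all $t\in\R$.
\end{proposition}

The two expressions for $\theta$ agree by \eqref{ABG} and
$\p_bD=\|\phi_2\|_{L^2}^2/2$.
We admit Proposition \ref{key1} until Section \ref{sect6},
which uses none of the lemmas below.

\begin{lemma} \label{theta}
Let $\mu=\theta(1-\theta)$. Then $\theta'\le\mu-\mu^2$. Moreover,
$\theta(t)\to1$ as $t\to\infty$, and $e^{-t}\theta(t)\to\infty$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
Fix $(a,b)$ and test \eqref{Dinf} at $(a,be^s)$ with $\vec\phi(e^{\mu s/2}x)$.
With $\theta_1=a\|\phi_1\|_{L^2}^2/A(\phi_1)$, this gives
\[
\log\frac{D(a,be^s)}{D(a,b)}\le
2\log\{(1-\theta_1)e^{\mu s}+\theta_1\}
+\log\{(1-\theta)e^{\mu s}+\theta e^s\}-\frac N2\mu s,
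\]
with equality at $s=0$. Comparing second derivatives and using $\mu\le1/4$,
\[
\theta'\le2\theta_1(1-\theta_1)\mu^2+\mu(1-\mu)^2\le\mu-\mu^2.
\]

Now let $a=1$. Since $G^2\le\|u_1\|_{L^4}^4\|u_2\|_{L^2}^2\le CA^2B/b$,
we have $D(1,b)\ge cb$. As $\theta$ is the derivative of $\log D(1,e^t)$
and is increasing, its limit at $\infty$ must be $1$.

Finally, suppose that $\theta/b=\|\phi_2\|_{L^2}^2/G(\vec\phi)$ is bounded along a
sequence $b\to0$. By \eqref{ABG},
$\|\vec\phi\|_{H^1}^2\le CG(\vec\phi)\le2CD(1,1)$.
The Sobolev inequality gives $G\le CG^{3/2}$, so $G(\vec\phi)\ge c>0$.
By the compactness of $H^1_{\rm rad}\subset L^3$ \cite{strauss}, a weak limit satisfies
$\phi_1\ne0$, $\phi_2\in L^2$ and $-\Delta\phi_2=\phi_1^2$.
This is impossible, because the Fourier transform of $\phi_1^2$ is continuous and
positive at the origin, while $|k|^{-2}\notin L^2_{\rm loc}(\R^N)$.
\end{proof}

From now on $a,b$ are given by \eqref{ab}. We write $J_\omega=M_\omega-L$ for $J$,
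where $M_\omega(\vec u)=(a\|u_1\|_{L^2}^2+b\|u_2\|_{L^2}^2)/2$, and set
\begin{equation} \label{Somega}
S_\omega(U)=E(U)-\omega Q(U)
=J_\omega(\vec u)+\frac12\|\vec v-i\omega\Gamma\vec u\|_{L^2}^2.
\end{equation}
Let $d(\omega)=S_\omega(\Phi_\omega)=D(a,b)$. The function
$J_\omega(\vec u^\lambda)=\lambda^\alpha M_\omega(\vec u)-\lambda^{\alpha+2}L(\vec u)$
is stationary at $\lambda=1$ when $\vec u=\vec\phi_\omega$. Hence
\begin{equation} \label{basic}
H(\Phi_\omega)=0,\quad L(\vec\phi_\omega)=\frac\alpha2d(\omega),\quad
d'(\omega)=-Q(\Phi_\omega)=-\omega\|\Gamma\vec\phi_\omega\|_{L^2}^2.
\end{equation}
The first part of the next lemma is essentially contained in \cite[Section 3]{ohta}.

\begin{lemma} \label{VC}
$(\mathrm{i})$ For all $\vec u\in H^1(\R^N)^2$,
\begin{equation} \label{GN}
\frac{L(\vec u)}{L(\vec\phi_\omega)}\le
\biggl(\frac{M_\omega(\vec u)}{M_\omega(\vec\phi_\omega)}\biggr)^{1+2/\alpha}.
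\end{equation}
In particular, $L(\vec u)=L(\vec\phi_\omega)$ implies $S_\omega(U)\ge d(\omega)$.

$(\mathrm{ii})$ Let $(\vec u_n)$ be bounded in $H^1$, with
$L(\vec u_n)\to L(\vec\phi_\omega)$ and $M_\omega(\vec u_n)\to M_\omega(\vec\phi_\omega)$.
Then $e^{-is_n\Gamma}\vec u_n(\cdot+y_n)\to\vec\phi_\omega$ in $H^1$
for suitable $s_n$ and $y_n$.
\end{lemma}

\begin{proof}
(i) We may assume $L(\vec u)>0$. Then the curve $\vec u^\lambda$ meets the Nehari
manifold, so $\max_\lambda J_\omega(\vec u^\lambda)\ge d(\omega)$, with equality
for $\vec\phi_\omega$. The maximum is a constant multiple of
$M_\omega^{\gamma}L^{-\alpha/2}$, and \eqref{GN} follows.
If $L$ and $M_\omega$ take the same values at $\vec u$ as at $\vec\phi_\omega$,
the maximum equals $d(\omega)$ and is attained only at $\lambda=1$.
In that case $\vec u$ lies on the Nehari manifold and is a ground state.

(ii) It suffices to argue along a subsequence.
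Since $G\ge L$, the sequence does not tend to $0$ in $L^3$.
By \cite{lieb}, after translations $\vec u_n\rightharpoonup\vec u\ne0$.
Put $\ell=M_\omega(\vec u)/M_\omega(\vec\phi_\omega)\in(0,1]$.
The Brezis-Lieb lemma \cite{BL1} and \eqref{GN}, applied to $\vec u$ and
$\vec u_n-\vec u$, give $1\le\ell^{1+2/\alpha}+(1-\ell)^{1+2/\alpha}$.
Hence $\ell=1$, and $\vec u_n\to\vec u$ in $L^2\cap L^3$.
It follows that $L(\vec u)\ge L(\vec\phi_\omega)$, with equality by \eqref{GN}.
So the convergence holds in $H^1$, and $\vec u$ is a ground state.
\end{proof}

\begin{remark} \label{radial}
If $\vec u_n$ is radial and $\vec u_n-\vec\phi_\omega(\cdot-y_n)\to0$, then
the reflection $x\mapsto-x$ gives $\vec\phi_\omega(\cdot-2y_n)\to\vec\phi_\omega$,
so $y_n\to0$. Translations can therefore be ignored for radial functions.
\end{remark}

\begin{lemma} \label{hess}
On $X_{\rm rad}$, the form $S_\omega''(\Phi_\omega)$ is a compact perturbation of a
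coercive form, has Morse index one, and has kernel $\R\,T'(0)\Phi_\omega$.
For $W=(\vec w,\vec z)\in X_{\rm rad}$,
\[
\langle S_\omega''(\Phi_\omega)W,W\rangle\ge c\|W\|_X^2
-C\langle L'(\vec\phi_\omega),\vec w\rangle^2-C(w_1,i\phi_{1,\omega})_{L^2}^2,
\]
where $c,C>0$ are locally uniform in $(m_1,m_2,\omega)$.
\end{lemma}

\begin{proof}
By \eqref{Somega}, it is enough to study $J_\omega''(\vec\phi_\omega)$,
whose potential terms are compact.
Real and imaginary parts decouple.
On $\vec w=i(\phi_1f_1,\phi_2f_2)$ with $f_j$ real, the form equals
\[
\int_{\R^N}\phi_1^2|\nabla f_1|^2+\phi_2^2|\nabla f_2|^2
+\phi_1^2\phi_2(2f_1-f_2)^2\,dx,
\]
which vanishes only on $\R\,i\Gamma\vec\phi$. On real functions we use
Proposition \ref{key1} (i).
By \eqref{scal}, the form of $\Lp$ takes the value $-2(\alpha+2)L(\vec\phi)<0$ at
$x\cdot\nabla\vec\phi+2\vec\phi$, and the orthogonal complement of this vector
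for the form is $\ker L'(\vec\phi)$. So $\Lp$ is coercive on $\ker L'(\vec\phi)$.
This gives the inequality, and the uniformity follows by continuity.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}} \label{sect4}

We first check that the usual criterion applies to \eqref{nlkg}.

\begin{lemma} \label{crit}
$\Phi_\omega$ is stable if $d''(\omega)>0$, and unstable if $d''(\omega)<0$.
\end{lemma}

\begin{proof}
Let $d''(\omega)>0$; we follow Shatah \cite{shatah}.
By \eqref{basic}, $d''(0)<0$, so $\omega\ne0$ and $d'(\omega)\ne0$.
For $\nu=\omega\pm\varepsilon$ with $\varepsilon>0$ small,
\[
S_\nu(\Phi_\omega)=d(\omega)+(\nu-\omega)d'(\omega)<d(\nu).
\]
If $U(0)$ is close to $\Phi_\omega$, then $S_\nu(U(t))<d(\nu)$, and by
Lemma \ref{VC} (i), $L(\vec u(t))$ stays between the two numbers
$\frac\alpha2d(\omega\pm\varepsilon)$.
Hence $K+M=E+L$ is bounded, and
$\|\nabla\vec u\|_{L^2}^2\le2G(\vec u)\le C\|\nabla\vec u\|_{L^2}^{N/2}$.
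These solutions are thus global and uniformly bounded.

Let $U_n(0)\to\Phi_\omega$, let $t_n\ge0$, and put $(\vec u_n,\vec v_n)=U_n(t_n)$.
As $\varepsilon$ is arbitrary, $L(\vec u_n)\to L(\vec\phi_\omega)$.
Since $S_\omega(\vec u_n,\vec v_n)\to d(\omega)$, \eqref{Somega} and \eqref{GN} give
$M_\omega(\vec u_n)\to M_\omega(\vec\phi_\omega)$ and
$\vec v_n-i\omega\Gamma\vec u_n\to0$. Lemma \ref{VC} (ii) now proves stability.

For the second assertion we use the theorem of Grillakis, Shatah and Strauss
\cite[Section 4]{GSS}. It states that the orbit $\{T(s)\Phi_\omega\}$ is unstable
when $d''(\omega)<0$, provided that the flow is locally well-posed and conserves
$E$ and $Q$, that $\omega\mapsto\Phi_\omega$ is $C^1$, and that the Hessian has
the spectral properties listed in Lemma \ref{hess}.
We apply it in $X_{\rm rad}$ and use Remark \ref{radial}.
\end{proof}

Next we compute $d''$. Put
\[
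\sigma=\theta/\gamma\in(0,1/\gamma),\qquad \xi=(1-\sigma)\xi_1+\sigma\xi_2,
\]
where $\theta$ and $\sigma'=\theta'/\gamma$ are evaluated at $\log(b/a)$. We have
\[
\omega\p_\omega\log a=-\frac2\alpha\xi_1,\quad
\omega\p_\omega\log b=-\frac2\alpha\xi_2,\quad
\omega\p_\omega\xi_j=2\xi_j+\frac2\alpha\xi_j^2.
\]
By homogeneity, $a\p_aD=(\gamma-\theta)D$. Hence $\omega d'=-(2\gamma/\alpha)\xi d$, and
\[
\omega\p_\omega\xi=2\xi+\frac2\alpha
\left[\xi^2+\{\sigma(1-\sigma)-\sigma'\}(\xi_1-\xi_2)^2\right].
\]
Combining these identities, we arrive at
\begin{equation} \label{d2}
\frac{\alpha^2\omega^2}{4\gamma}\,\frac{d''(\omega)}{d(\omega)}
=\frac\alpha2\xi(\xi-1)-\{\sigma(1-\sigma)-\sigma'\}(\xi_1-\xi_2)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\xi_1=\xi_2>1$, then $d''(\omega)>0$. Otherwise, since $\sigma'>0$ by
Proposition \ref{key1}, it suffices to show that
\[
\Xi:=\frac\alpha2\xi(\xi-1)-\sigma(1-\sigma)(\xi_1-\xi_2)^2\ge0.
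\]
In case (i) we have $\alpha=2$, $\xi_1\ge\xi_2>1$ and $\sigma<1/2$. Thus
$0\le\xi_1-\xi\le\xi$ and $0\le\xi-\xi_2\le\xi-1$, so
$\Xi=\xi(\xi-1)-(\xi_1-\xi)(\xi-\xi_2)\ge0$.

In case (ii), the Cauchy-Schwarz inequality gives
\begin{align*}
\Xi&=\frac\alpha2\{(1-\sigma)\xi_1(\xi_1-1)+\sigma\xi_2(\xi_2-1)\}
-\gamma\sigma(1-\sigma)(\xi_1-\xi_2)^2\\
&\ge\sigma(1-\sigma)\Bigl[\frac\alpha2
\bigl(\sqrt{\xi_1(\xi_1-1)}+\sqrt{\xi_2(\xi_2-1)}\bigr)^2-\gamma(\xi_1-\xi_2)^2\Bigr],
\end{align*}
which is nonnegative because $2\gamma/\alpha=(6-N)/(4-N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $d''(0)<0$, we may assume $\omega\ne0$.
Put $r=\xi_1/\xi_2=b/(4a)$. By \eqref{d2}, $d''(\omega)<0$ as soon as
\[
\Theta(r):=\frac\alpha2\{(1-\sigma)r+\sigma\}^2-\{\sigma(1-\sigma)-\sigma'\}(r-1)^2<0.
\]
Note that $\Theta$ depends only on $r$ and $N$. We use Lemma \ref{theta}.
If $N=3$ and $r\to\infty$, then $\sigma\to2/3$ and $\sigma'\to0$, so
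$r^{-2}\Theta(r)\to1/18-2/9<0$.

For both values of $N$, the bound $\theta'\le\mu-\mu^2$ reads
\[
\sigma(1-\sigma)-\sigma'\ge\sigma^2\Bigl\{\frac\alpha2+\gamma(1-\theta)^2\Bigr\}.
\]
As $r\to0$, we have $r/\sigma\to0$ and $\theta\le\theta(0)<1$. Hence
\[
\limsup_{r\to0}\sigma^{-2}\Theta(r)\le-\gamma(1-\theta(0))^2<0.
\]
The theorem follows from Lemma \ref{crit}.
\end{proof}

\section{Proof of Theorem \ref{thm3}} \label{sect5}

By scaling and complex conjugation, we assume $m_1=1$ and $\omega\ge0$.
Let $\omega_0=(5-N)^{-1/2}$. For $m_2=2$ we have $d(\omega)=D(1,4)(1-\omega^2)^\gamma$, so
\[
d''(\omega)=2\gamma D(1,4)(1-\omega^2)^{\gamma-2}\{(5-N)\omega^2-1\}.
\]
As $d$ is smooth in $(m_2,\omega)$, the following holds for $m_2$ near $2$.
On $\{0\le\omega^2\le9/10\}$ the function $d''$ has a unique zero $\omega_c$;
it is negative before $\omega_c$ and positive after it;
and $\omega_c\to\omega_0$ as $m_2\to2$.
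Moreover, $d'''$ lies between two positive constants near $(2,\omega_0)$.

For $\nu<\omega\le\omega_c$, all close to $\omega_0$, we put
\[
\tau=\omega-\nu,\quad\beta=d'(\nu)-d'(\omega),\quad
\Lambda=d(\omega)-d(\nu)-\tau d'(\omega).
\]
Since $-d''(s)$ is comparable to $\omega_c-s$, we have, with uniform constants,
\begin{equation} \label{sizes}
\beta\asymp\tau(\omega_c-\nu)\ge\tau^2,\qquad \Lambda\asymp\tau\beta.
\end{equation}
By \eqref{basic}, if $Q(U)=Q(\Phi_\omega)$, then
\begin{equation} \label{Snu}
Q(U)-Q(\Phi_\nu)=\beta,\qquad S_\nu(U)-d(\nu)=E(U)-E(\Phi_\omega)+\Lambda.
\end{equation}
The blowup solutions will be taken from the set
\[
\mathcal B_\omega=\{U\in X_{\rm rad}:
E(U)<E(\Phi_\omega),\ Q(U)=Q(\Phi_\omega),\ L(\vec u)>L(\vec\phi_\omega)\}.
\]

\begin{lemma} \label{Bset}
The set $\mathcal B_\omega$ is invariant under the flow of \eqref{nlkg}.
If $(m_2,\omega)$ is close to $(2,\omega_0)$ and $\omega\le\omega_c$, then
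$\Phi_\omega$ belongs to the closure of $\mathcal B_\omega$.
\end{lemma}

\begin{proof}
We have $S_\omega<d(\omega)$ on $\mathcal B_\omega$, so the invariance follows from
Lemma \ref{VC} (i) and the conservation laws.
For $\nu<\omega$, let $U^\nu=(\vec\phi_\nu,i\nu'\Gamma\vec\phi_\nu)$ with
$\nu'=\nu+\beta/\|\Gamma\vec\phi_\nu\|_{L^2}^2$.
Then $Q(U^\nu)=Q(\Phi_\omega)$, $L(\vec\phi_\nu)>L(\vec\phi_\omega)$,
and $U^\nu\to\Phi_\omega$ as $\nu\to\omega$.
By \eqref{Somega}, \eqref{Snu} and \eqref{sizes},
\[
E(U^\nu)-E(\Phi_\omega)=\frac{\beta^2}{2\|\Gamma\vec\phi_\nu\|_{L^2}^2}-\Lambda
\le\tau\beta\{C(\omega_c-\nu)-c\}<0. \qedhere
\]
\end{proof}

We now state the second key proposition.

\begin{proposition} \label{key2}
Let $C_0>0$. If $(m_2,\omega)$ is sufficiently close to $(2,\omega_0)$ and
$\omega\le\omega_c$, then there are continuous polynomials $F,R:X\to\R$ such that
$\frac{d}{dt}F(U(t))=R(U(t))$ for all solutions of \eqref{nlkg}, and
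\begin{equation} \label{keyineq}
H(U)-R(U)\le E(U)-E(\Phi_\omega)
\end{equation}
for all $U\in\mathcal B_\omega$ with $\|U\|_X\le C_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) Choose $A_0$ with $\|\Phi_\omega\|_X<A_0$ for $(m_2,\omega)$ near $(2,\omega_0)$,
and take $C_0$ from Lemma \ref{bound}.
Fix $\varepsilon>0$ such that Lemma \ref{Bset} and Proposition \ref{key2} apply
when $|m_2-2|\le\varepsilon$ and $|\omega-\omega_0|\le\varepsilon$.
If $\delta\le\varepsilon$ is small, then $|\omega_c-\omega_0|<\varepsilon$, and
every $\omega\in[0,\omega_0-\varepsilon]$ satisfies \eqref{SC} and
is covered by \cite{ohta}.

Let $\omega_0-\varepsilon\le\omega\le\omega_c$, and let $U_0\in\mathcal B_\omega$ with
$\|U_0\|_X\le A_0$. Suppose that the solution is global.
Then $U(t)\in\mathcal B_\omega$ and $\|U(t)\|_X\le C_0$ for $t\ge2$.
By Propositions \ref{virial} and \ref{key2}, for large $\rho$,
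\[
\frac{d}{dt}(I_\rho+F)(U(t))\ge\frac12\{E(\Phi_\omega)-E(U_0)\}>0,\qquad t\ge2.
\]
But $I_\rho+F$ is bounded on bounded sets. Hence $T_{\max}<\infty$,
and (i) follows from Lemma \ref{Bset}.

(ii) For $\omega_c^2<\omega^2\le9/10$ we use Lemma \ref{crit}.
For $\omega^2\ge9/10$ and small $\delta$ we have $\xi_1,\xi_2\ge8$,
so \eqref{range} holds. If $N=2$ and $m_2\ge2$, Theorem \ref{thm1} (i) applies.
In general, the upper bound on $\omega^2$ means $1/3<\xi_1/\xi_2<3$. Therefore
\[
\sqrt3\,|\xi_1-\xi_2|\le\frac{\sqrt3}2(\xi_1+\xi_2)\le(\xi_1-1)+(\xi_2-1),
\]
and Theorem \ref{thm1} (ii) applies.

(iii) Since $b-4a=m_2^2-4$, the ratio $b/a$ equals $r$ when $a=(m_2^2-4)/(r-4)$.
Let $r$ range over $(c_0/2,c_0)$ if $m_2<2$, and over $(1/c_0,2/c_0)$ if $m_2>2$.
This defines an open interval of frequencies, on which $a=O(\delta)$ and
$\Phi_\omega$ is unstable by Theorem \ref{thm2}.
By scaling, $\|\Phi_\omega\|_X^2\le Ca^{\alpha/2}$ there.
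On the other hand, $E(U)\ge c\|U\|_X^2-C\|U\|_X^3$ uniformly for $m_2$ near $2$.
So all solutions starting in a fixed small open ball about $0$ are global and bounded.
This ball contains $\Phi_\omega$ if $\delta$ is small.
\end{proof}

\section{Proof of Proposition \ref{key1}} \label{sect6}

In this section $a,b>0$ are arbitrary, $r=|x|$, and $(u,v)$ denotes a positive radial
solution of \eqref{SP}. We start with a lemma on the shape of $v$.

\begin{lemma} \label{shape}
The function $Y=-\Delta v/v=u^2/v-b$ satisfies $Y'\le0$ wherever $Y>0$.
\end{lemma}

\begin{proof}
Put $p=-u'/u$, $q=-v'/v$ and $h=2v-a-p^2$. Then $p,q>0$ for $r>0$,
$-\Delta(u^2)=2hu^2$, and
\begin{gather}
p'=h+2p^2-\frac{N-1}rp,\qquad q'=Y+q^2-\frac{N-1}rq, \label{ric}\\
Y'=(q-2p)\frac{u^2}v,\qquad (r^{N-1}v^2Y')'=r^{N-1}u^2v\,(Y-2h). \label{flux}
\end{gather}
The flux $r^{N-1}v^2Y'$ vanishes at $0$ and at $\infty$.
Suppose that the lemma is false.

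\smallskip\noindent
(Step 1) By analyticity, the components of $\{Y'>0\}$ are locally finite in $[0,\infty)$.
Let $r_0\ge0$ be the left endpoint of the first one, and let $(r_1,r_2)$ be the first
one on which $Y$ takes a positive value.
If $r_0<r_1$, then $Y\le0$ on $[r_0,r_1]$.
By \eqref{flux}, $2h\le Y$ at $r_0$ and at $r_1$.
As the flux returns to zero at $r_2\le\infty$, there is $r_3\in(r_1,r_2)$ with
$2h(r_3)>Y(r_3)>0$.
Let $r_4\in(r_1,r_3)$ be the first point where $2h=Y(r_3)$.
After scaling, $r_4=1$, and we have
\begin{align}
&h(1)>0,\quad h'(1)\ge0,\quad q(1)\ge2p(1),\quad h(r_0)\le h(1), \label{st1}\\
&Y\le2h(1)\ \text{ on }[r_0,1],\qquad q\le2p\ \text{ on }[0,r_0]. \nonumber
\end{align}

Set $P=rp$, $Z=2r^2v$ and $V=r^2(2v-a)$. Since $v$ decreases and $h(1)>0$,
we have $0<V<Z$ on $(0,1]$. Also
\[
rP'=V+P^2-(N-2)P,\qquad rZ'=(2-rq)Z,
\]
and $Z-NP=ar^2+O(r^4)$ near $0$.
From $h'=-2vq-2pp'$ and \eqref{st1} we get $2v(1)+p'(1)\le0$.
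With $P_1=P(1)$, this reads
\begin{equation} \label{at1}
Z(1)-(N-1)P_1+2P_1^2\le-h(1)<0.
\end{equation}
Since $Z(1)=h(1)+a+P_1^2$, we deduce that
\begin{equation} \label{small}
2h(1)+a\le(N-1)P_1-3P_1^2\le\frac13,\qquad P_1<\frac{N-1}3.
\end{equation}
If $N=2$, then $P$ increases, so $P<1/3$ on $(0,1]$.
If $N=3$, then $rP'>P(P-1)$, so $P<1$ and $rP/(1-P)$ increases on $(0,1]$.

\smallskip\noindent
(Step 2) Assume $r_0>0$. We show that
\begin{equation} \label{st2}
Z\ge NP-2P^2\ \text{ on }(0,r_0],\qquad q(r_0)<r_0.
\end{equation}
On $(0,r_0]$ we have $rZ'\ge2(1-P)Z>0$. The function $Z-NP+2P^2$ is positive near $0$.
At a zero of it with $P\le N/4$,
\[
r(Z-NP+2P^2)'\ge2(1-P)Z-(N-4P)(2P-P^2)=(4-N)P^2>0.
\]
So it stays positive as long as $P\le N/4$. If $P$ reaches $N/4$, then from that
point on $Z\ge N^2/8\ge NP-2P^2$. This proves the first claim.

With $P_0=P(r_0)$, the first claim, \eqref{st1} and \eqref{small} yield
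\begin{equation} \label{P0}
P_0(N-3P_0)\le r_0^2(h(r_0)+a)\le r_0^2\{(N-1)P_1-3P_1^2\}\le r_0^2/3.
\end{equation}
For $N=3$, we insert $r_0^2\le r_0\le P_1(1-P_0)/\{P_0(1-P_1)\}$ and find
\[
3P_0^2\le\frac{P_1^2(2-3P_1)}{1-P_1}\le P_1^2(3-4P_1)\le\frac14.
\]
Thus $P_0<1/3$ in both dimensions, and \eqref{P0} gives $P_0\le r_0^2/3$.
Hence $q(r_0)\le2p(r_0)<r_0$.

\smallskip\noindent
(Step 3) We have $q/r<1$ at $r_0$. This also holds if $r_0=0$, because then
$q/r\to Y(0)/N\le1/6$. By \eqref{ric},
\[
r(q/r)'=Y+r^2(q/r)^2-Nq/r.
\]
On $[r_0,1]$ we have $Y\le1/3$, so the right side is negative when $q/r=1$.
Thus $q<r$, and $rZ'>Z$ on $(r_0,1]$.

The function $\Pi=Z-(N-1)P+2P^2$ is positive just to the right of $r_0$,
by \eqref{st2} or by the expansion at $0$. By \eqref{at1}, it has a first zero
in $(r_0,1)$. At this zero,
\begin{equation} \label{last}
0\ge r\Pi'>Z-(N-1-4P)\{V+P^2-(N-2)P\}.
\end{equation}
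If $N=3$, the expression in braces equals $V-Z/2\in(-Z/2,Z/2)$, and $|2-4P|<2$.
If $N=2$, it lies in $(0,P)$, and $Z=P(1-2P)>0$.
In both cases the right side of \eqref{last} is positive, a contradiction.
\end{proof}

We shall use the following observation several times.
If a radial function $f$ has integral zero, with $f\ge0$ for $r<r_*$ and $f\le0$
for $r>r_*$, and if $g$ is nonincreasing with $fg\in L^1$, then
\begin{equation} \label{cheb}
\int fg=\int f\,(g-g(r_*))\ge0.
\end{equation}
For radial real $z$ with $uz\in H^1$, we define
\[
w[z]=v^{-1}(-\Delta+b)^{-1}(u^2z),\qquad
c_v=\|\nabla v\|_{L^2}^2/\|v\|_{L^2}^2.
\]
Note that $w[1]=1$ and $\int u^2v\,w[z]=\int u^2vz$.

\begin{lemma} \label{order}
If $z$ is nonincreasing and nonconstant, then so is $w=w[z]$, and
\begin{equation} \label{cov}
\int(Y-c_v)v^2w=\int u^2vz-(b+c_v)\int v^2w>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $(r^{N-1}v^2w')'=r^{N-1}u^2v\,(w-z)$. In particular $w$ is not constant.
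The flux $r^{N-1}v^2w'$ vanishes at $0$ and at $\infty$, by Green's formula for
$v,vw\in H^2$.
On a component of $\{w'>0\}$ the function $w-z$ increases, so the flux can only
decrease and then increase. This is impossible for a positive function vanishing
at both ends. Hence $w'\le0$.

By Lemma \ref{shape}, $f=(Y-c_v)v^2$ satisfies the hypotheses of \eqref{cheb}.
It is analytic and not identically zero, since $-\Delta$ has no eigenvalue.
So $f\ne0$ almost everywhere, and the inequality is strict.
\end{proof}

Let $\mathcal Z$ be the space of radial real $z$ with $uz\in H^1$ and $\int u^2vz=0$,
and let $\mathcal C$ be the cone of nonincreasing elements of $\mathcal Z$.
The operator $-\Delta+a-2v$ has the simple isolated lowest eigenvalue $0$,
with eigenfunction $u$. Thus
\[
\langle(-\Delta+a-2v)uz,uz\rangle=\int u^2|\nabla z|^2\ge c\|uz\|_{H^1}^2,
\qquad z\in\mathcal Z.
\]
Applying this to truncations, we see that every radial $z$ that is locally absolutely
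continuous in $r>0$ and has $u\nabla z\in L^2$ belongs to $\mathcal Z+\R$.
Each $z\in\mathcal Z$ can therefore be written as
\[
z=z_+-z_-,\qquad z_\pm\in\mathcal C,\qquad z_+'z_-'=0\ \text{ a.e.}
\]
Eliminating the second component from $\Lp$ leads to the symmetric form
\begin{align*}
\mathcal Q(z_1,z_2)
&=\bigl\langle\Lp(uz_1,2vw[z_1]),(uz_2,2vw[z_2])\bigr\rangle\\
&=\int u^2\nabla z_1\cdot\nabla z_2-4\int u^2vz_1\,w[z_2].
\end{align*}
We have $\mathcal Q(1,1)<0$ and $\mathcal Q(1,z)=0$ for $z\in\mathcal Z$.
By Lemma \ref{order} and \eqref{cheb}, used with $g=w[z_-]$ and with the strictly
decreasing function $g=-1/v$,
\begin{equation} \label{signs}
\mathcal Q(z_+,z_-)\le0\ \text{ for }z\in\mathcal Z,\qquad
\int u^2z<0\ \text{ for }z\in\mathcal C\setminus\{0\}.
\end{equation}

\begin{lemma} \label{nondeg}
If $\Lp$ has Morse index one on radial functions, then $\mathcal Q(z,z)>0$ for
$z\in\mathcal Z\setminus\{0\}$, and $\Lp$ has trivial radial kernel.
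\end{lemma}

\begin{proof}
The assumption gives $\mathcal Q\ge0$ on $\mathcal Z$.
Suppose that $\mathcal Q(z,z)=0$ with $z\in\mathcal Z\setminus\{0\}$.
By \eqref{signs}, the same holds for $z_++z_-$, so we may assume $z\in\mathcal C$.
Then $\mathcal Q(z,\cdot)=0$ on $\mathcal Z+\R$, that is, $\Lp(uz,2vw[z])=0$.
By \eqref{scal},
\[
a\int u^2z+2b\int v^2w[z]=0.
\]
But both integrals are negative, by \eqref{signs} and \eqref{cov}.
This proves the first assertion.
A radial element of the kernel has the form $(uz,2vw[z])$ with
$\mathcal Q(z,\cdot)=0$. Then $z\in\mathcal Z$, and so $z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key1}]
(i) We use continuation in a parameter, in the manner of Frank and Lenzmann \cite{FL}.
Let $a=1$, and let $\mathcal S_b$ be the set of positive radial solutions whose
radial Morse index is one.
The index of a positive solution is always at least one, and the Nehari manifold
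has codimension one. Hence $\mathcal S_b$ contains the positive radial ground states.

By Lemma \ref{nondeg} and the implicit function theorem in $H^1_{\rm rad}$,
each element of $\mathcal S_b$ lies on a locally unique smooth branch of real solutions.
Along it, $v=(-\Delta+b)^{-1}u^2>0$. Also $u>0$, since the only eigenvalue of
$-\Delta+1-2v$ near $0$ is the lowest one. The index is locally constant.
Thus the branch stays in $\bigcup_b\mathcal S_b$.

Along the branch, $0<b\,dJ/db=b\|v\|_{L^2}^2/2<J$ by \eqref{ABG}.
So $J=(A+B)/6$ is bounded above and away from zero while $b$ stays in a compact
subset of $(0,\infty)$.
By radial compactness and the equation, the solutions converge in $H^1$ along a
sequence at any endpoint $b_*\in(0,\infty)$. The limit is positive and has index at
most one, so it lies in $\mathcal S_{b_*}$.
Hence each branch extends to all $b>0$, and distinct branches never meet.

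For $b=1$, we have $(-\Delta+1+\sqrt2u)(u-\sqrt2v)=0$. Thus $u=\sqrt2v$ and
$-\Delta v+v=2v^2$. This equation has only one positive radial $H^1$ solution,
by Kwong \cite{kwong}. So there is exactly one branch, and (i) follows by scaling.

(ii) Differentiating \eqref{SP} in $a$ gives $\Lp(\p_au,\p_av)=(-u,0)$.
Write $\p_au=u(z+k)$ with $z\in\mathcal Z$ and $k\in\R$. Then
\[
\p_av=2v\,w[z+k],\qquad
\mathcal Q(z,\varphi)=-\int u^2\varphi\quad\text{for }\varphi\in\mathcal Z.
\]
By \eqref{signs}, $z\ne0$. Taking $\varphi=z_-$, we get
\[
\mathcal Q(z_-,z_-)=\mathcal Q(z_+,z_-)+\int u^2z_-\le0,
\]
so $z_-=0$ by Lemma \ref{nondeg}. Thus $z+k$ is nonincreasing and nonconstant,
and Lemma \ref{order} yields
\[
\p_ac_v=\frac2{\|v\|_{L^2}^2}\int(Y-c_v)\,v\,\p_av>0.
\]
Hence $\theta=b/(b+c_v)$ satisfies $\theta'=-a\,\p_a\theta>0$.
\end{proof}

\section{Proof of Proposition \ref{key2}} \label{sect7}

We keep the notation of Section \ref{sect5}, write $\vec\phi=\vec\phi_\omega$,
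and regard functionals of $\vec u$ as functionals on $X$.
From \eqref{Hid} and $E'(\Phi_\omega)=\omega Q'(\Phi_\omega)$ we obtain
\begin{equation} \label{Hprime}
H'(\Phi_\omega)=-\alpha\omega Q'(\Phi_\omega)-2\vec g,\qquad
\vec g=(\kappa_1\phi_1,\kappa_2\phi_2).
\end{equation}
The purpose of $F$ is to replace $\vec g$ by a multiple of $L'(\vec\phi)$.

\begin{lemma} \label{corr}
For $(m_2,\omega)$ near $(2,\omega_0)$, there are $k\in\R$ and $T(s)$-invariant
continuous polynomials $F,R$ on $X$, of degree at most four, such that
$\frac{d}{dt}F(U(t))=R(U(t))$ along solutions, and
\begin{equation} \label{Pprime}
(H-R)'(\Phi_\omega)=-\alpha\omega Q'(\Phi_\omega)+kL'(\vec\phi).
\end{equation}
As $(m_2,\omega)\to(2,\omega_0)$, we have $k\to0$, and $R\to0$ in $C^2$
on bounded sets.
\end{lemma}

\begin{proof}
Using Proposition \ref{key1} (i), we define
\[
k=-\frac{4(\vec g,\p_\omega\vec\phi_\omega)_{L^2}}{\alpha d'(\omega)},\qquad
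\vec\chi=\Lp^{-1}\bigl(2\vec g+kL'(\vec\phi)\bigr).
\]
Since $\kappa_1=\kappa_2=0$ at $(2,\omega_0)$, both $k$ and $\|\vec\chi\|_{H^1}$ tend to $0$.
From $\Lp\p_\omega\vec\phi_\omega=2\omega\Gamma^2\vec\phi$ and \eqref{basic},
\begin{equation} \label{orth}
2\omega(\Gamma^2\vec\phi,\vec\chi)_{L^2}
=2(\vec g,\p_\omega\vec\phi_\omega)_{L^2}+\frac\alpha2k\,d'(\omega)=0.
\end{equation}
Introduce the complex-valued functionals
\begin{align*}
&\zeta=\frac{\int u_1\phi_1}{\|\phi_1\|_{L^2}^2},\qquad
\eta=\frac{\int(v_1-i\omega u_1)\phi_1}{\|\phi_1\|_{L^2}^2},\qquad
f_j=\int(v_j+ij\omega u_j)\chi_j,\\
&e_1=\int\nabla u_1\cdot\nabla\chi_1+(au_1-2\overline u_1u_2)\chi_1,\\
&e_2=\int\nabla u_2\cdot\nabla\chi_2+(bu_2-u_1^2)\chi_2.
\end{align*}
Along solutions of \eqref{nlkg}, $d\zeta/dt=i\omega\zeta+\eta$ and
$df_j/dt=ij\omega f_j-e_j$. Hence the $T(s)$-invariant polynomials
\[
F=\re\bigl(\overline\zeta f_1+\overline\zeta^2f_2\bigr),\qquad
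R=\re\bigl\{\overline\eta\,(f_1+2\overline\zeta f_2)
-\overline\zeta e_1-\overline\zeta^2e_2\bigr\}
\]
satisfy $dF/dt=R$. They are linear in $\vec\chi$, which gives the last assertion.

At $\Phi_\omega$ we have $\zeta=1$ and $\eta=e_1=e_2=0$, and by \eqref{orth},
$f_1+2f_2=2i\omega(\Gamma^2\vec\phi,\vec\chi)_{L^2}=0$. Therefore
$R'(\Phi_\omega)=-\{\re(e_1+e_2)\}'(\Phi_\omega)=-\Lp\vec\chi$.
Together with \eqref{Hprime}, this proves \eqref{Pprime}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key2}]
Take $F$ and $R$ from Lemma \ref{corr}. If the proposition fails, there are
parameters $(m_2,\omega)\to(2,\omega_0)$ with $\omega\le\omega_c$, and
$U\in\mathcal B_\omega$ with $\|U\|_X\le C_0$, such that
\begin{equation} \label{contra}
H(U)-R(U)>E(U)-E(\Phi_\omega).
\end{equation}
We suppress the index of the sequence, and denote by $\Phi^0$ the standing wave
for $(2,\omega_0)$ and by $\vec\phi^{\,0}$ its profile.

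\smallskip\noindent
(Step 1) We show that $U$ approaches the orbit of $\Phi^0$.
Since $R(U)\to0$, $\kappa_j\to0$, $H(\Phi_\omega)=0$ and $Q(U)=Q(\Phi_\omega)$,
\eqref{Hid} and \eqref{contra} give
\[
\{E(\Phi_\omega)-E(U)\}+\|\vec v-i\omega\Gamma\vec u\|_{L^2}^2\le o(1).
\]
Both terms are nonnegative, so both tend to $0$.
From $Q(U)=Q(\Phi_\omega)$ and \eqref{Somega}, we infer that
\[
\|\Gamma\vec u\|_{L^2}\to\|\Gamma\vec\phi^{\,0}\|_{L^2},\qquad
J_\omega(\vec u)-d(\omega)\to0.
\]
For the limiting parameters,
$M_{\omega_0}(\vec u)=\frac12(1-\omega_0^2)\|\Gamma\vec u\|_{L^2}^2$.
Hence $M_{\omega_0}(\vec u)\to M_{\omega_0}(\vec\phi^{\,0})$ and
$L(\vec u)\to L(\vec\phi^{\,0})$.
By Lemma \ref{VC} (ii) and Remark \ref{radial}, after applying suitable $T(s)$,
we have $U\to\Phi^0$ in $X$.

\smallskip\noindent
(Step 2) By \eqref{basic} and $L(\vec u)>L(\vec\phi_\omega)$, there is $\nu<\omega$ with
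$L(\vec u)=L(\vec\phi_\nu)$ and $\tau=\omega-\nu\to0$.
Adjusting the phase so that $\int u_1\phi_{1,\nu}>0$, we can write
\[
U=\Phi_\nu+W,\qquad W=(\vec w,\vec z)\to0,\qquad (w_1,i\phi_{1,\nu})_{L^2}=0.
\]
Taylor's formula for $L$ and $Q$, together with \eqref{Snu}, gives
\begin{equation} \label{constr}
\langle L'(\vec\phi_\nu),\vec w\rangle=O(\|W\|_X^2),\qquad
\langle Q'(\Phi_\nu),W\rangle=\beta+O(\|W\|_X^2).
\end{equation}
By Lemma \ref{hess}, $S_\nu(U)-d(\nu)\ge c\|W\|_X^2$.
So \eqref{Snu} and \eqref{sizes} imply
\begin{equation} \label{Wsmall}
c\|W\|_X^2+\{E(\Phi_\omega)-E(U)\}\le\Lambda\le C\tau\beta.
\end{equation}

The functional $F$ is constant along the solution $T(\nu t)\Phi_\nu$, so $R(\Phi_\nu)=0$.
Also $H(\Phi_\nu)=0$. By \eqref{Pprime},
\[
(H-R)'(\Phi_\nu)=-\alpha\omega Q'(\Phi_\nu)+kL'(\vec\phi_\nu)+O(\tau).
\]
Expanding at $\Phi_\nu$ and using \eqref{constr}, we obtain
\[
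H(U)-R(U)=-\alpha\omega\beta+O\bigl(\tau\|W\|_X+\|W\|_X^2\bigr).
\]
Since $\|W\|_X^2\le C\tau\beta$ and $\tau^2\le C\beta$, the error is $O(\tau^{1/2}\beta)$.
Thus \eqref{contra} and \eqref{Wsmall} give
\[
-\alpha\omega\beta+C\tau^{1/2}\beta>-C\tau\beta.
\]
This is impossible, because $\beta>0$, $\omega\to\omega_0>0$ and $\tau\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL1} H. Brezis and E. H. Lieb,
A relation between pointwise convergence of functions and convergence of functionals,
Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BL2} H. Brezis and E. H. Lieb,
Minimum action solutions of some vector field equations,
Comm. Math. Phys. \textbf{96} (1984), 97--113.

\bibitem{BS} J. Busca and B. Sirakov,
Symmetry results for semilinear elliptic systems in the whole space,
J. Differential Equations \textbf{163} (2000), 41--56.

\bibitem{cazenave} T. Cazenave,
Uniform estimates for solutions of nonlinear Klein-Gordon equations,
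J. Funct. Anal. \textbf{60} (1985), 36--55.

\bibitem{CW} R. Chen and J. Wang,
Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system,
preprint, arXiv:2612.05010.

\bibitem{CP} A. Comech and D. Pelinovsky,
Purely nonlinear instability of standing waves with minimal energy,
Comm. Pure Appl. Math. \textbf{56} (2003), 1565--1607.

\bibitem{DDGW} X. Dong, H. Duan, Z. Gan and J. Wu,
$L^2$-supercritical nonlinear Klein-Gordon system with quadratic asymmetric interaction,
preprint, arXiv:2607.10382.

\bibitem{FL} R. L. Frank and E. Lenzmann,
Uniqueness of non-linear ground states for fractional Laplacians in $\R$,
Acta Math. \textbf{210} (2013), 261--318.

\bibitem{GV} J. Ginibre and G. Velo,
The global Cauchy problem for the nonlinear Klein-Gordon equation,
Math. Z. \textbf{189} (1985), 487--505.

\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss,
Stability theory of solitary waves in the presence of symmetry, I,
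J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{HOT} N. Hayashi, T. Ozawa and K. Tanaka,
On a system of nonlinear Schr\"odinger equations with quadratic interaction,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 661--690.

\bibitem{KO} H. Kikuchi and M. Ohta,
Instability of standing waves for the Klein-Gordon-Schr\"odinger system,
Hokkaido Math. J. \textbf{37} (2008), 735--748.

\bibitem{kwong} M. K. Kwong,
Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$,
Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{lieb} E. H. Lieb,
On the lowest eigenvalue of the Laplacian for the intersection of two domains,
Invent. Math. \textbf{74} (1983), 441--448.

\bibitem{lopes} O. Lopes,
Uniqueness of a positive symmetric solution to an ODE system,
Electron. J. Differential Equations \textbf{2009}, No. 162.

\bibitem{miyazaki} H. Miyazaki,
Strong blow-up instability for standing wave solutions to the system of the
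quadratic nonlinear Klein-Gordon equations,
Discrete Contin. Dyn. Syst. \textbf{41} (2021), 2411--2445.

\bibitem{ohta} M. Ohta,
Strong instability of standing waves for a system of nonlinear Klein-Gordon equations
with quadratic interaction, preprint, arXiv:2509.06583.

\bibitem{OT} M. Ohta and G. Todorova,
Strong instability of standing waves for the nonlinear Klein-Gordon equation and the
Klein-Gordon-Zakharov system,
SIAM J. Math. Anal. \textbf{38} (2007), 1912--1931.

\bibitem{PBK} D. E. Pelinovsky, A. V. Buryak and Yu. S. Kivshar,
Instability of solitons governed by quadratic nonlinearities,
Phys. Rev. Lett. \textbf{75} (1995), 591--595.

\bibitem{shatah} J. Shatah,
Stable standing waves of nonlinear Klein-Gordon equations,
Comm. Math. Phys. \textbf{91} (1983), 313--327.

\bibitem{SS} J. Shatah and W. Strauss,
Instability of nonlinear bound states,
Comm. Math. Phys. \textbf{100} (1985), 173--190.

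\bibitem{strauss} W. Strauss,
Existence of solitary waves in higher dimensions,
Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{wu} Y. Wu,
Instability of the standing waves for the nonlinear Klein-Gordon equations in one dimension,
Trans. Amer. Math. Soc. \textbf{376} (2023), 4085--4103.

\end{thebibliography}

\end{document}
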